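\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amssymb,amsmath,mathtools,amsthm,bm}
\usepackage{hyperref}

\newcommand{\tp}[1]{\prescript{t}{}{#1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\begin{document}
\title{Bounds for theta sums in higher rank\\ via Parseval's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marklof and Welsh proved an upper bound for quadratic exponential sums over boxes
in $\Z^n$ that holds for almost all quadratic and linear coefficients. We give a
short proof of their theorem which uses no automorphic functions. The sums are
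bounded by a count of lattice points, and the entire saving due to the linear term
comes from Parseval's identity.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $X$ be a real symmetric $n\times n$ matrix, let $\bm{x},\bm{y}\in\R^n$ be row
vectors, and let $\mathcal{B}=(0,b_1)\times\cdots\times(0,b_n)$ with
$\bm{b}=(b_1,\dots,b_n)\in\R_{>0}^n$. The associated \emph{theta sum} of length
$M$ is
\begin{equation}
  \label{eq:theta}
  \theta_{\mathcal{B}}(M,X,\bm{x},\bm{y})
  =\sum_{\bm{m}\in\Z^n\cap(M\mathcal{B}-\bm{x})}
  \e\big(\tfrac12\bm{m}X\tp{\bm{m}}+\bm{m}\tp{\bm{y}}\big),
  \qquad \e(z)=\exp(2\pi\mathrm{i}z).
\end{equation}

Improving on Cosentino and Flaminio \cite{CF}, Marklof and Welsh \cite{MW1} showed
that for almost every $X$ this sum is $O_X(M^{\frac n2}\psi(\log M))$, uniformly in
$\bm{x}$ and $\bm{y}$, whenever $\psi\geq1$ is increasing and
$\int_0^\infty\psi(t)^{-2n-2}\dd t<\infty$. For $n=1$ this goes back to Fiedler,
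Jurkat and K\"orner \cite{FJK}. In the sequel \cite{MW2} they weakened the condition
on $\psi$ at the price of excluding a null set of $\bm{y}$. Their result, due to
Fedotov and Klopp \cite{FK} when $n=1$, reads as follows.

\begin{theorem}[{\cite[theorem 1.2]{MW2}}]
  \label{theorem:main}
  Let $\mathcal{K}\subset\R_{>0}^n\times\R^n$ be compact, and suppose that
  $\psi:[0,\infty)\to[1,\infty)$ is increasing and satisfies
  \begin{equation}
    \label{eq:psi}
    \int_0^\infty\psi(t)^{-2n-4}\dd t<\infty.
  \end{equation}
  Then for Lebesgue almost every
  $(X,\bm{y})\in\R^{n\times n}_{\mathrm{sym}}\times\R^n$ we have
  \begin{equation}
    \label{eq:main}
    \theta_{\mathcal{B}}(M,X,\bm{x},\bm{y})
    =O_{X,\bm{y}}\big(M^{\frac n2}\psi(\log M)\big),
  \end{equation}
  uniformly in $M\geq1$ and $(\bm{b},\bm{x})\in\mathcal{K}$.
\end{theorem}

One may take, for instance, $\psi(t)=(1+t)^{\frac1{2n+4}+\epsilon}$ with
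$\epsilon>0$.

The proof in \cite{MW2}, which is the only one we know of, uses the
Segal--Shale--Weil representation to turn smoothed theta sums into automorphic
functions on the Jacobi group. Their asymptotics in the cusp lead to a height
function that depends on both $X$ and $\bm{y}$. To show that this height is stable
under perturbation, a new fundamental domain is constructed and its cusps are
analyzed. The main theorem of \cite{MW1} is needed as well, for the terms near the
boundary of the box.

The proof below needs none of these steps. Its starting point is that the height
does not have to depend on $\bm{y}$. By the Cauchy--Schwarz inequality, a smoothed
sum can exceed its square-root size by a factor $\lambda$ only if a lattice
determined by $X$ has $\gg\lambda^2$ points in a fixed cube. This confines $X$ to a
set whose measure decays like $\lambda^{-2n-2}$. For each such $X$, Parseval's
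identity confines $\bm{y}$ to a set of measure at most $\lambda^{-2}$, and the
exponent $2n+4$ results. To pass to sharp cut-offs, we expand all boxes of a given
maximal size in one finite family of tent functions. This leaves no boundary terms
and makes the uniformity in $M$, $\bm{b}$ and $\bm{x}$ automatic. It also gives a
quantitative form of theorem \ref{theorem:main}, the maximal inequality of
proposition \ref{proposition:maximal}.

The individual tools are known. Lemma \ref{lemma:weyl} is an instance of the double
large sieve of Bombieri and Iwaniec \cite{BI}. For earlier bounds on smoothed theta
sums through the geometry of numbers, see Bentkus and G\"otze \cite{BG} and Buterus,
G\"otze, Hille and Margulis \cite{BGHM}. A pointwise bound of this type for cubes,
with a loss of $(\log M)^n$, is derived from \cite{MW1} by Kim and Yeon \cite{KY}.
The tent expansion is that of Faber and Schauder, and we use it in a dyadic argument
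of Rademacher--Menshov type. From \cite{MW1,MW2} we keep the plan of combining a
dyadic decomposition with the Borel--Cantelli lemma, the cusp volume calculation in
lemma \ref{lemma:volume}, and the form of Margulis' thickening argument used in lemma
\ref{lemma:tail} (see also \cite[section 3]{GMO}). All of these are proved here. We
quote only Minkowski's reduction of positive definite matrices and basic facts about
the symplectic group.

Section \ref{sec:theta} bounds theta sums with tent weights by a lattice point count
and carries out the average over $\bm{y}$. Section \ref{sec:Gamma} recalls the
classical facts just mentioned. In section \ref{sec:proof} we estimate how often the
count is large and deduce theorem \ref{theorem:main}. Implied constants depend only
on $n$ unless we say otherwise, and $\|\cdot\|$ is the Euclidean norm or the
corresponding operator norm.

\section{Theta sums and lattice points}
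\label{sec:theta}

Write $Q(\bm{m})=\frac12\bm{m}X\tp{\bm{m}}+\bm{m}\tp{\bm{y}}$. For
$\bm{m}\in\Z^n$, the function $\e(Q(\bm{m}))$ has period $2$ in the entries of $X$
and period $1$ in those of $\bm{y}$. We therefore measure sets of $X$ inside the set
$\mathcal{X}_0$ of symmetric matrices with entries in $[0,2]$, and sets of
$(X,\bm{y})$ inside $\mathcal{X}_0\times[0,1]^n$.

Let $\tau(t)=\max(1-|t|,0)$ be the tent function. For $L=\diag(L_1,\dots,L_n)$ with
positive integers $L_i$ and for $\bm{p}\in\Z^n$, put
\begin{equation}
  \label{eq:SLp}
  S_{L,\bm{p}}(X,\bm{y})=\sum_{\bm{m}\in\Z^n}\e(Q(\bm{m}))
  \prod_{i=1}^n\tau\Big(\frac{m_i-p_i}{L_i}\Big).
\end{equation}
We control this sum by the counting function
\begin{equation}
  \label{eq:nu}
  \nu_L(X)=\#\big\{(\bm{h},\bm{k})\in\Z^n\times\Z^n:
  |h_i|\leq L_i,\ |(\bm{h}X+\bm{k})_i|\leq L_i^{-1}\text{ for all }i\big\}.
\end{equation}

\begin{lemma}
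  \label{lemma:weyl}
  For all $L$, $\bm{p}$, $X$ and $\bm{y}$ we have
  $|S_{L,\bm{p}}(X,\bm{y})|^2\leq5^n\,\nu_L(X)\det L$.
\end{lemma}

\begin{proof}
  The set $P=\Z^n\cap\prod_i[0,L_i)$ has $\det L$ elements. A vector
  $\bm{h}\in\Z^n$ is a difference of two of them in exactly
  $\det L\prod_i\tau(h_i/L_i)$ ways, so
  \[
    S_{L,\bm{p}}=\frac1{\det L}\sum_{\bm{r},\bm{s}\in P}
    \e\big(Q(\bm{p}-\bm{r}+\bm{s})\big).
  \]
  We have
  $Q(\bm{p}-\bm{r}+\bm{s})
  =Q(\bm{p}-\bm{r})+Q(\bm{p}+\bm{s})-Q(\bm{p})-\bm{s}X\tp{\bm{r}}$.
  Hence, by the Cauchy--Schwarz inequality,
  \begin{equation}
    \label{eq:CS}
    |S_{L,\bm{p}}|^2\leq\frac1{\det L}\sum_{\bm{r}\in P}
    \Big|\sum_{\bm{s}\in P}\e\big(Q(\bm{p}+\bm{s})-\bm{s}X\tp{\bm{r}}\big)\Big|^2.
  \end{equation}

  The function $\phi(t)=t^{-2}\sin^2(\pi t/2)$, extended continuously to $t=0$, is
  nonnegative and at least $1$ on $[0,1]$. Its Fourier transform is
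  $\frac{\pi^2}2\tau(2\xi)$. For $\ell>0$ and $\xi\in\R$, Poisson summation gives
  \begin{equation}
    \label{eq:poisson}
    0\leq\sum_{r\in\Z}\phi(r/\ell)\,\e(r\xi)
    =\frac{\pi^2\ell}2\sum_{k\in\Z}\tau\big(2\ell(\xi+k)\big)
    \leq5\ell\,\#\{k\in\Z:|\xi+k|\leq\ell^{-1}\}.
  \end{equation}
  Insert the weight $\prod_i\phi(r_i/L_i)$ in (\ref{eq:CS}) and extend the outer sum
  to $\bm{r}\in\Z^n$. Expanding the square and applying (\ref{eq:poisson}) in each
  coordinate, we obtain
  \[
    |S_{L,\bm{p}}|^2\leq5^n\sum_{\bm{s},\bm{s}'\in P}
    \#\big\{\bm{k}\in\Z^n:|((\bm{s}'-\bm{s})X+\bm{k})_i|\leq L_i^{-1}
    \text{ for all }i\big\}.
  \]
  Each difference $\bm{h}=\bm{s}'-\bm{s}$ satisfies $|h_i|\leq L_i$ and occurs at
  most $\det L$ times.
\end{proof}

The next statement is the only place where we average over $\bm{y}$.

\begin{corollary}
  \label{corollary:parseval}
  For all $L$, $\bm{p}$ and $R>0$,
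  \begin{equation}
    \label{eq:parseval}
    \meas\big\{(X,\bm{y}):|S_{L,\bm{p}}(X,\bm{y})|^2>R\det L\big\}
    \leq R^{-1}\meas\big\{X:\nu_L(X)>5^{-n}R\big\}.
  \end{equation}
\end{corollary}

\begin{proof}
  Fix $X$. The weights in (\ref{eq:SLp}) lie in $[0,1]$ and add up to $\det L$, so
  Parseval's identity gives $\int_{[0,1]^n}|S_{L,\bm{p}}|^2\dd\bm{y}\leq\det L$. The
  set of $\bm{y}$ with $|S_{L,\bm{p}}|^2>R\det L$ thus has measure at most $R^{-1}$.
  By lemma \ref{lemma:weyl} it is empty unless $\nu_L(X)>5^{-n}R$. Now integrate
  over $X$.
\end{proof}

\section{The symplectic group and the subgroup $\Gamma$}
\label{sec:Gamma}

The material in this section is classical, see \cite{Siegel} and
\cite[sections 1--3]{Klingen}. Let $G=\mathrm{Sp}(n,\R)$ be the group of real
symplectic $2n\times2n$ matrices, and let $\Gamma=\mathrm{Sp}(n,\Z)$. For symmetric
$X$, $T$ and invertible $A$, the group $G$ contains
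\[
  u(X)=\begin{pmatrix}I&X\\0&I\end{pmatrix},\qquad
  u^-(T)=\begin{pmatrix}I&0\\T&I\end{pmatrix},\qquad
  d(A)=\begin{pmatrix}A&0\\0&\tp{A}^{-1}\end{pmatrix}.
\]
Each $g\in G$ equals $u(X)d(Y^{\frac12})$ times an orthogonal matrix, for a unique
symmetric $X=X(g)$ and a unique positive definite $Y=Y(g)$. In particular,
\begin{equation}
  \label{eq:norm}
  \|(\bm{h},\bm{k})g\|^2
  =\bm{h}Y\tp{\bm{h}}+(\bm{h}X+\bm{k})Y^{-1}\tp{(\bm{h}X+\bm{k})}.
\end{equation}
Multiplying $g$ on the left by
$\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in G$ replaces
$Z=X+\mathrm{i}Y$ by $(AZ+B)(CZ+D)^{-1}$ and divides $\det Y$ by $|\det(CZ+D)|^2$.
The Haar measure $\mu$ of $G$ is both left and right invariant. Suitably normalized,
its image under $g\mapsto(X,Y)$ is
\begin{equation}
  \label{eq:haar}
  (\det Y)^{-n-1}\prod_{i\leq j}\dd x_{ij}\dd y_{ij}.
\end{equation}

Minkowski's reduction theorem \cite[section 2]{Klingen} provides a constant
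$c=c(n)\geq1$ with the following property. Any positive definite $Y$ can be brought,
by a substitution $Y\mapsto UY\tp{U}$ with $U\in\mathrm{GL}(n,\Z)$, to a matrix whose
diagonal part $V=\diag(v_1,\dots,v_n)$ satisfies
\begin{equation}
  \label{eq:minkowski}
  v_1\leq\cdots\leq v_n,\qquad |y_{ij}|\leq\tfrac12v_i\quad(i<j),\qquad
  c^{-1}V\leq Y\leq cV.
\end{equation}
The last two inequalities are between quadratic forms. Let $\mathcal{D}$ be the set
of $g\in G$ for which $Y(g)$ satisfies (\ref{eq:minkowski}) and
$v_1\geq\frac{\sqrt3}2$, and $X(g)$ has entries in $[-\frac12,\frac12]$. We need only
that the translates of $\mathcal{D}$ cover $G$, and we recall Siegel's argument for
this.

\begin{lemma}
  \label{lemma:siegel}
  We have $G=\Gamma\mathcal{D}$.
\end{lemma}

\begin{proof}
  By (\ref{eq:norm}), $Y(g)^{-1}$ is the Gram matrix of the last $n$ rows of $g$. So
  for $\gamma\in\Gamma$, the number $(\det Y(\gamma g))^{-\frac12}$ is the length of
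  a nonzero vector in the lattice $\bigwedge^n(\Z^{2n}g)$. We may therefore assume
  that $g$ maximizes $\det Y$ on $\Gamma g$. Multiplying on the left by suitable
  $d(U)\in\Gamma$ and then $u(B)\in\Gamma$, which preserves $\det Y$, we arrange
  that (\ref{eq:minkowski}) holds and $|x_{ij}|\leq\frac12$. Finally, with
  $E=\diag(1,0,\dots,0)$, the element
  $\left(\begin{smallmatrix}I-E&-E\\E&I-E\end{smallmatrix}\right)$ of $\Gamma$
  divides $\det Y$ by $x_{11}^2+v_1^2$. By maximality this number is at least $1$,
  so $v_1\geq\frac{\sqrt3}2$.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

We first bound the right side of (\ref{eq:parseval}), and then pass from tents to
boxes.

\subsection{Heights and volumes}
\label{sec:heights}

As our height function on $G$ we take
\begin{equation}
  \label{eq:alpha}
  \alpha(g)=\#\big\{\bm{w}\in\Z^{2n}:\|\bm{w}g\|\leq4\sqrt{2n}\big\}.
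\end{equation}
Since $\Gamma$ permutes $\Z^{2n}$, we have $\alpha(\gamma g)=\alpha(g)$ for all
$\gamma\in\Gamma$.

\begin{lemma}
  \label{lemma:volume}
  Let $\Omega\subset G$ be compact. Uniformly in $g_0\in G$ and $R>0$,
  \begin{equation}
    \label{eq:volume}
    \mu\{g\in\Omega:\alpha(gg_0)>R\}\ll_\Omega R^{-n-1}.
  \end{equation}
\end{lemma}

\begin{proof}
  We first estimate the measure of
  $\mathcal{D}_R=\{g\in\mathcal{D}:\alpha(g)>R\}$. Let $g\in\mathcal{D}$. By
  (\ref{eq:norm}) and (\ref{eq:minkowski}), a vector $(\bm{h},\bm{k})$ counted by
  $\alpha(g)$ satisfies $|h_i|\ll v_i^{-1/2}$ and
  $|(\bm{h}X+\bm{k})_i|\ll v_i^{1/2}$. As all $v_i\gg1$, it follows that
  $\alpha(g)\ll(v_1\cdots v_n)^{1/2}$. Now $\det Y\asymp v_1\cdots v_n$, and for
  $i<j$ the entry $y_{ij}$ lies in an interval of length $v_i$. So (\ref{eq:haar})
  gives
  \[
    \mu(\mathcal{D}_R)\ll
    \int_{\substack{0<v_1\leq\cdots\leq v_n\\v_1\cdots v_n\gg R^2}}\
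    \prod_{i=1}^nv_i^{-i}\,\frac{\mathrm{d}v_i}{v_i}.
  \]
  Put $s_i=\log(v_{i+1}/v_i)$ for $i<n$ and $s_n=\log(v_1\cdots v_n)$. This is an
  invertible linear change of the variables $\log v_i$, and on the domain of
  integration
  \[
    \prod_{i=1}^nv_i^{-i}
    =(v_1\cdots v_n)^{-\frac{n+1}2}\prod_{i<j}\Big(\frac{v_i}{v_j}\Big)^{\frac12}
    \leq\exp\Big(-\frac{n+1}2s_n-\frac12\sum_{i<n}s_i\Big).
  \]
  Integrating over $s_1,\dots,s_{n-1}\geq0$ and $s_n\geq2\log R-O(1)$, we find that
  $\mu(\mathcal{D}_R)\ll R^{-n-1}$.

  By lemma \ref{lemma:siegel} and the invariance of $\mu$ and $\alpha$, the left
  side of (\ref{eq:volume}) equals
  \[
    \mu(\Omega g_0\cap\Gamma\mathcal{D}_R)
    \leq\sum_{\gamma\in\Gamma}\mu(\gamma\Omega g_0\cap\mathcal{D}_R).
  \]
  If $\gamma\Omega g_0$ meets $\gamma'\Omega g_0$, then $\gamma^{-1}\gamma'$ lies in
  the finite set $\Gamma\cap\Omega\Omega^{-1}$. Hence the sum is at most
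  $\#(\Gamma\cap\Omega\Omega^{-1})\,\mu(\mathcal{D}_R)$.
\end{proof}

\begin{lemma}
  \label{lemma:tail}
  Suppose that $1\leq L_i\leq N$ for all $i$, and put $\delta_L=N^{-n}\det L$. Then
  for $R>0$,
  \begin{equation}
    \label{eq:tail}
    \meas\{X\in\mathcal{X}_0:\nu_L(X)>R\}\ll\delta_L^{-n}R^{-n-1}.
  \end{equation}
\end{lemma}

\begin{proof}
  The map $(X,T,A)\mapsto g=u(X)u^-(T)d(A)$ is a diffeomorphism onto the open set of
  $g\in G$ with invertible lower right block. In these coordinates $\mu$ has a
  continuous positive density with respect to Lebesgue measure. The density is
  therefore $\gg1$ on the compact set $\Omega$ given by $X\in\mathcal{X}_0$,
  $\|T\|\leq1$, $\|A-I\|\leq\frac12$, which depends only on $n$.

  Let $\mathcal{E}$ be the set in (\ref{eq:tail}), and consider those $g$ whose
  coordinates satisfy
  \begin{equation}
    \label{eq:thick}
    X\in\mathcal{E},\qquad\|T\|\leq1,\qquad
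    |(A-I)_{ij}|\leq\frac{L_j}{2nN}\quad(1\leq i,j\leq n).
  \end{equation}
  The entries of both $A-I$ and $LAL^{-1}-I$ are then at most $\frac1{2n}$ in
  absolute value, so both matrices have norm at most $\frac12$. In particular these
  $g$ lie in $\Omega$, and they form a set of $\mu$-measure
  $\gg\delta_L^n\meas\mathcal{E}$. For each of them we write
  \[
    g\,d(L^{-1})=u(X)d(L^{-1})\cdot u^-(L^{-1}TL^{-1})\cdot d(LAL^{-1}).
  \]
  The last two factors have norm at most $2$ each. If $(\bm{h},\bm{k})$ is counted
  by $\nu_L(X)$, then
  \[
    (\bm{h},\bm{k})\,u(X)d(L^{-1})
    =\big(\bm{h}L^{-1},(\bm{h}X+\bm{k})L\big)\in[-1,1]^{2n},
  \]
  and so $\|(\bm{h},\bm{k})\,g\,d(L^{-1})\|\leq4\sqrt{2n}$. Thus (\ref{eq:thick})
  implies $\alpha(g\,d(L^{-1}))\geq\nu_L(X)>R$. Lemma \ref{lemma:volume} with
  $g_0=d(L^{-1})$ now gives $\delta_L^n\meas\mathcal{E}\ll R^{-n-1}$.
\end{proof}

\subsection{Proof of theorem \ref{theorem:main}}
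\label{sec:final}

From now on $N\in\{1,2,4,\dots\}$. We begin with the Faber--Schauder expansion of an
interval.

\begin{lemma}
  \label{lemma:tents}
  Let $\chi$ be the indicator function of an interval contained in $(-N,N)$. There
  are real numbers $c_{\ell,p}$, with $\sum_p|c_{\ell,p}|\leq1$ for each $\ell$, such
  that
  \begin{equation}
    \label{eq:tents}
    \chi(m)=\sum_{\ell\in\{1,2,4,\dots,N\}}\ \sum_{p\in\ell\Z\cap(-N,N)}
    c_{\ell,p}\,\tau\Big(\frac{m-p}\ell\Big)\qquad\text{for all }m\in\Z.
  \end{equation}
\end{lemma}

\begin{proof}
  Let $\chi_\ell$ be the piecewise linear interpolant of $\chi$ with nodes $\ell\Z$.
  On $\Z$ we have
  \[
    \chi=\chi_1=\chi_N+\sum_{\ell<N}(\chi_\ell-\chi_{2\ell}),
  \]
  where $\ell$ runs over powers of $2$, and $\chi_N(t)=\chi(0)\tau(t/N)$. The
  function $\chi_\ell-\chi_{2\ell}$ is piecewise linear with nodes $\ell\Z$, so it
  equals $\sum_{p\in\ell\Z}c_{\ell,p}\tau((t-p)/\ell)$, where $c_{\ell,p}$ is its
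  value at $p$. This value is $0$ at even multiples of $\ell$, and at odd multiples
  it is
  \[
    c_{\ell,p}=\tfrac12\big(\chi(p)-\chi(p-\ell)\big)
    +\tfrac12\big(\chi(p)-\chi(p+\ell)\big).
  \]
  Hence $\sum_p|c_{\ell,p}|$ is at most half the total variation of $\chi$, and so
  at most $1$. Since $2\ell$ divides $N$, we also have $c_{\ell,p}=0$ for
  $|p|\geq N$.
\end{proof}

Define the maximal theta sum
\begin{equation}
  \label{eq:Sstar}
  S_N^*(X,\bm{y})=\max_{\mathcal{C}}
  \Big|\sum_{\bm{m}\in\Z^n\cap\mathcal{C}}\e(Q(\bm{m}))\Big|,
\end{equation}
where $\mathcal{C}$ runs over all products of $n$ subintervals of $(-N,N)$.

\begin{proposition}
  \label{proposition:maximal}
  Uniformly in $N$ and $\lambda>0$,
  \begin{equation}
    \label{eq:maximal}
    \meas\big\{(X,\bm{y})\in\mathcal{X}_0\times[0,1]^n:
    S_N^*(X,\bm{y})>\lambda N^{\frac n2}\big\}\ll\lambda^{-2n-4}.
  \end{equation}
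\end{proposition}

\begin{proof}
  Applying lemma \ref{lemma:tents} to each side of $\mathcal{C}$ and multiplying
  out, we get
  \begin{equation}
    \label{eq:chain}
    S_N^*\leq\sum_L\max_{\bm{p}}|S_{L,\bm{p}}|,
  \end{equation}
  where $L_i\in\{1,2,4,\dots,N\}$ and $p_i\in L_i\Z\cap(-N,N)$. For a given $L$
  there are at most $2^n\delta_L^{-1}$ choices of $\bm{p}$. Also, for every
  $\sigma>0$,
  \begin{equation}
    \label{eq:geometric}
    \sum_L\delta_L^\sigma\leq(1-2^{-\sigma})^{-n}.
  \end{equation}

  Let $\eta=\frac1{4n+8}$. Corollary \ref{corollary:parseval} with
  $R=\lambda^2\delta_L^{2\eta-1}$, followed by lemma \ref{lemma:tail}, gives
  \[
    \meas\big\{(X,\bm{y}):|S_{L,\bm{p}}|>\lambda\delta_L^\eta N^{\frac n2}\big\}
    \ll\delta_L^{-n}R^{-n-2}=\lambda^{-2n-4}\delta_L^{3/2}.
  \]
  The union of these sets over all $L$ and $\bm{p}$ therefore has measure
  $\ll\lambda^{-2n-4}\sum_L\delta_L^{1/2}\ll\lambda^{-2n-4}$. Outside the union,
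  (\ref{eq:chain}) and (\ref{eq:geometric}) show that
  $S_N^*\leq(1-2^{-\eta})^{-n}\lambda N^{\frac n2}$. Rescaling $\lambda$ by this
  constant gives (\ref{eq:maximal}).
\end{proof}

\begin{proof}[Proof of theorem \ref{theorem:main}]
  By periodicity it is enough to treat $(X,\bm{y})\in\mathcal{X}_0\times[0,1]^n$.
  Choose a power of two $N_0\geq1$ with $N_0\geq2b_i+|x_i|$ for all
  $(\bm{b},\bm{x})\in\mathcal{K}$ and all $i$. For $j\geq0$ put $N_j=2^jN_0$ and
  $\lambda_j=\psi(j\log2)$. As $\psi$ is increasing, (\ref{eq:psi}) implies that
  $\sum_j\lambda_j^{-2n-4}<\infty$. By proposition \ref{proposition:maximal} and the
  Borel--Cantelli lemma, almost every $(X,\bm{y})$ satisfies
  $S_{N_j}^*\leq\lambda_jN_j^{n/2}$ for all but finitely many $j$. For such
  $(X,\bm{y})$,
  \[
    C(X,\bm{y})=\sup_{j\geq0}\frac{S_{N_j}^*(X,\bm{y})}{\lambda_jN_j^{n/2}}<\infty.
  \]
  Given $M\geq1$, take $j$ with $2^j\leq M<2^{j+1}$. For every
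  $(\bm{b},\bm{x})\in\mathcal{K}$ the box $M\mathcal{B}-\bm{x}$ lies in
  $(-N_j,N_j)^n$, and hence
  \[
    |\theta_{\mathcal{B}}(M,X,\bm{x},\bm{y})|\leq S_{N_j}^*(X,\bm{y})
    \leq C(X,\bm{y})\,N_0^{\frac n2}\,M^{\frac n2}\psi(\log M).\qedhere
  \]
\end{proof}

We remark that omitting Parseval's identity gives the bound of \cite{MW1} quoted in
the introduction. Indeed, by lemma \ref{lemma:tail}, the inequalities
$\nu_L(X)\leq\lambda^2\delta_L^{2\eta-1}$ hold for all $L$ in (\ref{eq:chain})
outside a set of $X$ of measure
\[
  \ll\lambda^{-2n-2}\sum_L\delta_L^{1-(2n+2)\eta}\ll\lambda^{-2n-2}.
\]
For the remaining $X$, lemma \ref{lemma:weyl} and (\ref{eq:chain}) give
$S_N^*\ll\lambda N^{\frac n2}$ for every $\bm{y}$, and the Borel--Cantelli lemma
applies as above. The result is uniform in $\bm{x}\in\R^n$, because an integer shift
of $\bm{x}$ has the same effect on $|\theta_{\mathcal{B}}|$ as a shift of $\bm{y}$.

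\end{document}
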